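\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Orient}{\textsc{Orient}}

\title{Extreme Orientability by Counting Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loh and Pagh showed that a cuckoo-type procedure finds a $(k-1,1)$-orientation of a random $k$-uniform hypergraph with $(1-\eps)n/(k(k-1))$ edges in linear time, with high probability. Their proof uses the differential equations method. We give a short, self-contained proof that uses only path counting and Markov's inequality. It needs a weaker hypothesis and lowers the number of iterations from about $2k^2n/\eps$ to $7n/\eps$.

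We also correct the statement. The printed failure probability $3/n$ omits the event that no orientation exists, which can be more likely than that. Under the original hypotheses, our failure probability exceeds the probability of this unavoidable event by at most $n^{-8}$.
\end{abstract}

\section{Introduction}

Let $2\le k\le n$, and let $H=H_{n,m;k}$ be a uniformly random $k$-uniform hypergraph with $n$ vertices and $m$ edges. A \emph{$(k-1,1)$-orientation}, or simply an \emph{orientation}, assigns each edge to $k-1$ of its vertices so that no vertex receives two edges. Logarithms are natural.

The procedure of Loh and Pagh \cite{LP} inserts the edges one at a time into a table $T$, which is indexed by the vertices and initially filled with $\bot$. Each edge has a cyclic order on its vertices, given by $\mathrm{next}$, and $\mathrm{first}$ returns any one of its vertices.
\begin{tabbing}
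\qquad\=\quad\=\quad\=\quad\=\kill
\>\textbf{procedure} \Orient$(f_0)$\\
\>\>\textbf{for} $i:=1$ \textbf{to} $k-1$ \textbf{do}\\
\>\>\>$\tau:=f_0$; \ $v:=f_0.\mathrm{first}()$\\
\>\>\>\textbf{while} $\tau\ne\bot$ \textbf{do}\\
\>\>\>\>$v:=\tau.\mathrm{next}(v)$; \ swap $\tau$ and $T[v]$
\end{tabbing}
An \emph{iteration} is one evaluation of the \textbf{while} condition. It involves at most one call of $\mathrm{next}$ and one swap, so it takes constant time.

The main theorem of \cite{LP} (Theorem 1.1 there) assumes
\begin{equation}\label{eq:hyp}
0<\eps<\frac12,\qquad \frac{n}{\log^6 n}>\frac{40000k^6}{\eps^{12}},\qquad m=(1-\eps)\frac{n}{k(k-1)}.
\end{equation}
It asserts that, with probability at least $1-3/n$, \Orient{} orients all of $H$ in at most
\begin{equation}\label{eq:LP}
2k^2\left(\frac1\eps+\frac{200k^3\log^3n}{\eps^7\sqrt n}\right)n
\end{equation}
iterations.

\paragraph{A necessary correction.}
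Let
\[
q=\PP(H\text{ has no orientation}).
\]
No algorithm can succeed with probability greater than $1-q$. The proof in \cite{LP} bounds the running time when an orientation exists, but it does not add $q$ to the failure probability. As a result, \emph{the statement as printed is false} for some admissible parameters. For example, if $k=3$ and $\eps=1/5$, then $q>5/n$ for all large $n$ (Appendix~\ref{app:lower}).

What the argument of \cite{LP} addresses is the following statement: with probability at least $1-3/n$, either no orientation exists or \Orient{} finds one within \eqref{eq:LP} iterations. We prove a stronger form of this, and we supply the missing bound on $q$.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$ and $m\le(1-\eps)n/(k(k-1))$.
\begin{enumerate}
\item[(a)] Let $r$ be a positive integer with $10k^2r^4\le\eps^3n$. With probability at least $1-(n+1)e^{-r}$, either $H$ has no orientation, or \Orient{} finds one within $7n/\eps$ iterations, for every order of insertion.
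\item[(b)] $q\le 2k^2/(\eps^3n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[The Loh--Pagh theorem, corrected]\label{cor}
Assume \eqref{eq:hyp}. With probability at least $1-q-n^{-8}$, \Orient{} orients $H$ within $7n/\eps$ iterations, and hence within \eqref{eq:LP}. Conditioned on $H$ having an orientation, this probability is at least $1-2n^{-8}>1-3/n$.
\end{corollary}

\begin{proof}
Take $r=\lceil10\log n\rceil\le11\log n$. By \eqref{eq:hyp}, $\eps^3n>640000k^2\log^4n>10k^2r^4$. Now apply Theorem~\ref{thm:main}, noting that $(n+1)e^{-r}\le n^{-8}$, $q\le1/2$ and $7<2k^2$.
\end{proof}

The success probability in the corollary is within $n^{-8}$ of the best that any algorithm can achieve. In particular, the corollary gives the printed statement whenever $q\le3/n-n^{-8}$, and the printed statement is false whenever $q>3/n$.

\paragraph{Previous proofs.}
The case $k=2$ is cuckoo hashing \cite{PR}. Amossen and Pagh \cite{AP} studied the expected running time for $k=3$. The only proof I know for general $k$ is that of \cite{LP}. It bounds the running time in terms of
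\[
S=\sum_{C}|C|^2,
\]
where the sum is over the components of $H$ and $|C|$ counts vertices. The ratio $S/n$ is called the susceptibility. To control it, \cite{LP} couples $H$ with two other random models and bounds the component sizes by breadth-first search and Chernoff's inequality. It then tracks $S/n$ by a differential equation, using a stopped supermartingale and Azuma's inequality.

For $k=3$, Goodrich \cite[Theorem 5]{G} also obtains an $O(n)$ bound with high probability, again from a bound on component sizes and a variant of Azuma's inequality. For random graphs, Janson and Luczak \cite{JL} find the mean, variance and limit law of $S$ by analysing the random graph process.

\paragraph{What is new.}
The quantity $S$ is the number of ordered pairs of vertices joined by a path. We bound its $r$th moment directly in $H_{n,m;k}$ by counting paths (Lemma~\ref{lem:pairs}). This one lemma replaces the whole probabilistic analysis of \cite{LP}. It needs no coupling, bound on component sizes, concentration inequality, martingale or differential equation.

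We also analyse \Orient{} as a non-backtracking walk, which gives at most $2S+n$ iterations in place of $O(k^2S)$ (Lemma~\ref{lem:alg}). These two lemmas prove Theorem~\ref{thm:main}(a). Part (b), which has no quantitative counterpart in \cite{LP}, is a first-moment count. The appendices are not used in the proof. Appendix~\ref{app:lower} justifies the correction, and Appendix~\ref{app:sharp} shows that path counting also recovers the sharp susceptibility estimate of \cite{LP}.

The ingredients have classical sources. Attaching edge-disjoint paths one at a time is the idea behind the tree-graph inequalities of Aizenman and Newman \cite{AN}. Bounding a high moment according to whether each new object overlaps the earlier ones follows Janson, Oleszkiewicz and Ruci\'nski \cite{JOR}. The shape of the walk in Lemma~\ref{lem:alg} is familiar from cuckoo hashing \cite{PR}. Lemma~\ref{lem:complex} adapts the standard count of bicyclic subgraphs; see \cite[Chapter 5]{JLR} or \cite{MMR}.

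\section{Counting connected pairs}\label{sec:pairs}

From now on, $\lambda=1-\eps$, $m\le\lambda n/(k(k-1))$ and $p=m/\binom nk$. Any $j$ distinct $k$-sets are all edges of $H$ with probability at most $p^j$, since $(m-i)/(\binom nk-i)\le p$. We give an object built from $j$ distinct $k$-sets the \emph{weight} $p^j$. For any family of such objects, the expected number present in $H$ is at most the total weight of the family.

A \emph{path} of length $j\ge0$ is a sequence $v_0,f_1,v_1,\dots,f_j,v_j$ of distinct vertices and distinct $k$-sets with $v_{i-1},v_i\in f_i$. Each step can be chosen in at most $(k-1)\binom{n-1}{k-1}$ ways, and
\[
p\,(k-1)\binom{n-1}{k-1}=\frac{mk(k-1)}n\le\lambda .
\]
So the paths of length $j$ from a given vertex have total weight at most $\lambda^j$. Summing over $j$,
\begin{equation}\label{eq:paths}
\text{the paths from a given vertex have total weight at most }1/\eps .
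\end{equation}

\begin{lemma}\label{lem:pairs}
If $r$ is a positive integer with $10k^2r^4\le\eps^3n$, then $\PP(S>3n/\eps)\le(n+1)e^{-r}$.
\end{lemma}

\begin{proof}
Let $G$ be the event that $H$ has no path of length $\lceil r/\eps\rceil$. It fails with probability at most $n\lambda^{r/\eps}\le ne^{-r}$.

Suppose that $G$ holds. There are $S^r$ sequences $(u_1,v_1),\dots,(u_r,v_r)$ of connected pairs. We encode each of them by $r$ entries, without recording any edge twice. For $i=1,\dots,r$, take a path $P$ in $H$ from $u_i$ to $v_i$.
\begin{enumerate}
\item[(A)] If no edge of $P$ has been recorded, the $i$th entry is $P$.
\item[(B)] Otherwise, the $i$th entry is a pair of paths: the part of $P$ before its first recorded edge, reversed, and the part of $P$ after its last recorded edge. Both start at vertices of recorded edges, and they end at $u_i$ and $v_i$ respectively.
\end{enumerate}
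In both cases the entry determines $(u_i,v_i)$, so the encoding is injective.

Accordingly, define a \emph{code}, without reference to $H$, to be a sequence of $r$ entries such that:
\begin{itemize}
\item each entry is a path, or an ordered pair of paths starting at vertices covered by the $k$-sets of earlier entries;
\item each entry has at most $r/\eps$ $k$-sets, and no $k$-set occurs twice in the code.
\end{itemize}
We have shown that, on $G$, at least $S^r$ codes are present in $H$.

Whatever the earlier entries of a code are, their $k$-sets cover at most $kr^2/\eps$ vertices. By \eqref{eq:paths}, the choices for the next entry therefore have total weight at most
\[
\frac n\eps+\left(\frac{kr^2}{\eps}\cdot\frac1\eps\right)^2\le\frac{1.1\,n}{\eps}.
\]
Weights multiply, so $\EE[S^r\mathbf 1_G]\le(1.1\,n/\eps)^r$. By Markov's inequality,
\[
\PP(G\text{ and }S>3n/\eps)\le(1.1/3)^r\le e^{-r}.\qedhere
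\]
\end{proof}

\section{The procedure is a non-backtracking walk}

The \emph{incidence graph} of $H$ has a \emph{node} for each vertex and each edge of $H$, and a \emph{link} $fv$ whenever $v\in f$. A component with $s$ vertices and $j$ edges has $s+j$ nodes and $kj$ links. It is \emph{complex} if it has more links than nodes, that is, if $(k-1)j>s$. A complex component has too few vertices to be oriented. Every other component of the incidence graph contains at most one cycle.

\begin{lemma}\label{lem:alg}
If $H$ has no complex component, then \Orient{} orients $H$ within $2S+n$ iterations, for every order of insertion. In particular, $H$ has an orientation if and only if it has no complex component.
\end{lemma}

\begin{proof}
Call one pass of the \textbf{for} loop a \emph{round}, and say that $f$ \emph{holds} $w$ if $T[w]=f$. An edge only ever holds its own vertices. Swaps preserve the multiset formed by $\tau$ and the entries of $T$. So a completed round adds one copy of $f_0$ to $T$, and if all rounds end, then $T$ is an orientation. For the same reason, the edge currently in $\tau$ holds at most $k-2$ vertices.

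Consider a round in a component with $s$ vertices and $j$ edges. Suppose that $\tau=f$ and that the current vertex is $v\in f$. Swaps at vertices held by $f$ change neither $\tau$ nor $T$. Hence within $k-1$ swaps, $f$ reaches a vertex $w\ne v$ that it does not hold, and takes it. Either $w$ was empty and the round ends, or $\tau$ becomes the previous holder $f'\ne f$ of $w$. The round thus traces a walk $f_0,w_1,f_1,w_2,\dots$ in the incidence graph, with two properties.
\begin{enumerate}
\item[(i)] It never immediately reverses a step, since $w\ne v$ and $f'\ne f$.
\item[(ii)] Successive crossings of a link have opposite directions, since the walk steps from $f$ to $w$ exactly when $f$ takes $w$, and from $w$ to $f$ exactly when $f$ loses $w$.
\end{enumerate}

We claim that the walk visits each node at most twice. If the component is a tree, then by (i) no node is repeated. Otherwise the component has exactly one cycle, and each step goes towards it, along it, or away from it. By (i), a step away can only be followed by another step away, and the direction along the cycle cannot change. So the walk first approaches the cycle, then runs along it, and then moves away; any of these phases may be empty. By (ii), the middle phase makes at most one full turn, so a node on the cycle is visited at most twice. Any other node is visited at most once in the first phase and once in the last. This proves the claim.

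The round therefore makes at most $2j$ visits to edges, and it ends within $2j(k-1)+1\le2s+1$ iterations. There are $(k-1)j\le s$ rounds in this component. Summing $s(2s+1)$ over the components gives $2S+n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemma~\ref{lem:pairs}, $S\le3n/\eps$ with the stated probability. If in addition $H$ has an orientation, then by Lemma~\ref{lem:alg} one is found within $2S+n\le7n/\eps$ iterations.
\end{proof}

\section{Existence of an orientation}

By Lemma~\ref{lem:alg}, the following lemma proves Theorem~\ref{thm:main}(b).

\begin{lemma}\label{lem:complex}
$H$ has a complex component with probability at most $2k^2/(\eps^3n)$.
\end{lemma}

\begin{proof}
We may assume $\eps\ge1/n$, as otherwise the bound exceeds $1$. A connected graph with more links than nodes contains a theta graph, or two cycles sharing one node, or two disjoint cycles joined by a path. Each of these is a \emph{bicycle}: a graph path together with two extra links, one from each end to an interior node.

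Consider a bicycle in the incidence graph. Suppose that $b$ of its nodes are edges of $H$, and that $h\in\{0,1,2\}$ of its two ends are vertices of $H$. Then it has $b-1+h$ vertices and $2b+h$ links. Each extra link has at most $b-1$ possible targets, so there are at most $\binom2h(b-1)^2$ shapes.

Fix a shape. Its vertices can be chosen in at most $n(n-1)^{b-2+h}$ ways. For an edge with $d\ge2$ neighbours in the bicycle, the possible $k$-sets then have total weight
\[
p\binom{n-d}{k-d}=m\prod_{i=0}^{d-1}\frac{k-i}{n-i}\le\frac{\lambda}{n-1}\left(\frac{k-1}{n-1}\right)^{d-2}.
\]
The exponents $d-2$ sum to $h$. So the bicycles of this shape have total weight at most $n\lambda^b(k-1)^h/(n-1)^2$. Since $\sum_h\binom2h(k-1)^h=k^2$, the expected number of bicycles is at most
\[
\frac{k^2n}{(n-1)^2}\sum_{b\ge1}(b-1)^2\lambda^b
=\frac{k^2n}{(n-1)^2}\cdot\frac{\lambda^2(1+\lambda)}{\eps^3}
\le\frac{2k^2}{\eps^3n},
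\]
where the last step uses $\lambda\le(n-1)/n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}.

\appendix

\section{Why the correction is needed}\label{app:lower}

\begin{proposition}
Fix $k\ge2$ and $0<\eps<1$, and let $m=\lfloor\lambda n/(k(k-1))\rfloor$. Then
\[
\liminf_{n\to\infty}\,nq\ \ge\ \bigl(1+(k-2)^2\bigr)\frac{(1-\eps)^6}{12\,\eps^3}.
\]
\end{proposition}

The right side exceeds $5$ when $k=3$ and $\eps=1/5$. It exceeds $6$ for every $k$ when $\eps\le1/6$. For rational $\eps$, no rounding of $m$ is needed for infinitely many $n$. So the unconditional bound $3/n$ cannot hold under \eqref{eq:hyp}. The proposition also shows that, for fixed $k$ and $\eps<1/2$ and large $n$, Theorem~\ref{thm:main}(b) is sharp up to an absolute constant.

\begin{proof}
Take integers $1\le a<b<c$ and put $j=a+b+c$. Join two \emph{branch nodes} by three internally disjoint paths with $2a$, $2b$ and $2c$ links. This theta graph is bipartite and has exactly two automorphisms. The side containing the branch nodes has $j-1$ nodes, and the other side has $j$. Declare one side to be vertices and the other to be edges, where the branch nodes may be edges only if $k\ge3$. Pad each edge to size $k$ with new vertices, and call the resulting hypergraph $F$.

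Write $x(F)=(k-1)|E(F)|-|V(F)|$, which is the number of links minus the number of nodes in the incidence graph. Then $x(F)=1$, so $F$ has no orientation. A subhypergraph of $F$ that omits an edge has at most one cycle in its incidence graph, so it has $x\le0$.

Any fixed number $i$ of distinct $k$-sets are present with probability $(1+o(1))p^i$, and $p\sim\lambda(k-2)!/n^{k-1}$. After summing over its padding, an edge of degree $2$ in the theta graph contributes a factor asymptotic to $\lambda/n$. An edge of degree $3$ contributes $\lambda(k-2)/n^2$. So the expected number of copies of $F$ is asymptotic to
\[
\frac{\lambda^j}{2n}\qquad\text{or}\qquad\frac{(k-2)^2\lambda^{j-1}}{2n},
\]
according as the branch nodes are vertices or edges.

Fix $K$, and let $X$ count the copies in $H$ of all these hypergraphs with $c\le K$. Two distinct copies $F,F'$ satisfy $x(F\cup F')=2-x(F\cap F')\ge2$. A fixed hypergraph $U$ has $O(n^{-x(U)})$ copies in expectation, so $\EE\binom X2=O(n^{-2})$. Hence
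\[
q\ge\PP(X\ge1)\ge\EE X-\EE\binom X2=\EE X-O(n^{-2}).
\]
Multiply by $n$, let $n\to\infty$ and then $K\to\infty$, and use
\[
\sum_{1\le a<b<c}\lambda^{a+b+c}=\frac{\lambda^6}{(1-\lambda)(1-\lambda^2)(1-\lambda^3)}\ge\frac{\lambda^6}{6\eps^3}.\qedhere
\]
\end{proof}

\section{The sharp susceptibility estimate}\label{app:sharp}

The bracket in \eqref{eq:LP} comes from an intermediate result, \cite[Theorem 3.7]{LP}. We did not need it, but it also follows from \eqref{eq:paths}. The second step below counts disjoint tuples in the manner of Erd\H{o}s and Tetali \cite{ET}.

\begin{proposition}
Assume \eqref{eq:hyp}. With probability at least $1-3/n$,
\[
\frac Sn\le\frac1\eps+\frac{1252\,k^2\log^3n}{\eps^4\sqrt n}\le\frac1\eps+\frac{200k^3\log^3n}{\eps^7\sqrt n}.
\]
\end{proposition}

\begin{proof}
Put $\ell=\log n$ and $r=\lceil2\ell\rceil\le3\ell$. The event $G$ from the proof of Lemma~\ref{lem:pairs} fails with probability at most $1/n$. Let $M$ be the largest number of vertices in a component.

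On $G$, encode each tuple $(u,v_1,\dots,v_r)$ of vertices from one component as follows. Record $u$. Then, for each $i$, record the part of a path from $u$ to $v_i$ after its last recorded edge, or the whole path if it has no recorded edge. Each of these paths starts at $u$ or in an earlier edge, which leaves at most $kr^2/\eps$ possible starting vertices. As in Lemma~\ref{lem:pairs}, we get $\EE[M^r\mathbf 1_G]\le n(kr^2/\eps^2)^r$. So with probability at least $1-2/n$,
\[
M\le ekr^2/\eps^2\le25k\ell^2/\eps^2 .
\]

Next put $t=\lceil\sqrt n/\ell\rceil\le2\sqrt n/\ell$, and let $Y$ count the sequences of $t$ pairwise edge-disjoint paths in $H$. By \eqref{eq:paths}, $\EE Y\le(n/\eps)^t$. So $Y\le n(n/\eps)^t$ with probability at least $1-1/n$. On the other hand, choosing $t$ connected pairs in turn from distinct components shows that $Y\ge\max(S-tM^2,0)^t$.

By \eqref{eq:hyp}, $\ell^2\le\sqrt n$, so $n^{1/t}\le\exp(\ell^2/\sqrt n)\le1+2\ell^2/\sqrt n$. Therefore, with probability at least $1-3/n$,
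\[
\frac Sn\le\frac{n^{1/t}}{\eps}+\frac{tM^2}{n}
\le\frac1\eps+\frac{2\ell^2}{\eps\sqrt n}+\frac{1250\,k^2\ell^3}{\eps^4\sqrt n}.
\]
This gives the first inequality. The second holds because $200k/\eps^3\ge3200$.
\end{proof}

\end{document}
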